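# Face rings with singularities: standard ideals, the Buchsbaum property, and topological invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller, Novik and Swartz proved that a face ring modulo $m$ generic linear forms has finite local cohomology if and only if the singular set has dimension less than $m$. We show that in this case the Stanley–Reisner ideal of the singular set is a standard ideal of the quotient. This is sharp, and for $m=0$ it is Schenzel's theorem on Buchsbaum complexes. We compute the local cohomology of the quotient in all nonnegative degrees, and we determine exactly when the quotient is Buchsbaum. We extend Schenzel's formula to all complexes with isolated singularities. Finally, Miller, Novik and Swartz asked whether the homeomorphism type and the $f$-vector determine the Hilbert function of a generic Artinian reduction. The answer is yes for isolated singularities, and no in general.

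## 1. Introduction

### 1.1. Setting

Let $k$ be an infinite field, $S=k[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. Let $\Delta$ be a simplicial complex of dimension $d-1\ge0$ whose vertices lie in $[n]$. Write $A=k[\Delta]=S/I_\Delta$ and $X=|\Delta|$. Cohomology has coefficients in $k$, the $\beta_j$ are reduced Betti numbers, and links are taken in $\Delta$.

A face $F$ is *singular* if $\beta_j(\operatorname{lk}F)\ne0$ for some $j<d-1-|F|$. Let $\Sigma$ be the smallest subcomplex containing $\varnothing$ and all singular faces, and put
$$s=\dim\Sigma\ge-1 .$$
If $x$ is interior to a nonempty face $F$, then $H^j(X,X-x)\cong\tilde H^{j-|F|}(\operatorname{lk}F)$. So $F$ is singular exactly when $H^j(X,X-x)\ne0$ for some $j<d-1$. Thus $|\Sigma|$ and $s$ depend only on $X$. We say that $X$ has *isolated singularities* if $s\le0$.

Let $W\subseteq S_1$ be a subspace of dimension $m\le d$, and put
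$$R=A/WA,\qquad r=d-m .$$
Let $W_F$ consist of the forms in $W$ that involve no $x_v$ with $v\in F$. We say that $W$ is *in general position* if $\dim W_F=\max(m-|F|,0)$ for all $F\in\Delta$. Generic subspaces have this property, and it implies that $R$ has Krull dimension $r$. For $m=d$ it says that $W$ is spanned by a linear system of parameters. In that case we write $h'_a=\dim R_a$. The $h$-vector of $\Delta$ is $(h_a)$.

Suppose $r\ge1$. For a system of parameters $f$ of $R_{\mathfrak m}$, with multiplicity $e(f;R_{\mathfrak m})$, put
$$\delta(f;R)=\operatorname{length}(R_{\mathfrak m}/(f))-e(f;R_{\mathfrak m}).$$
The ring $R$ has *finite local cohomology* if $H^i_{\mathfrak m}(R)$ is finite-dimensional for all $i<r$. In that case
$$\delta(f;R)\le I(R):=\sum_{i=0}^{r-1}\binom{r-1}{i}\dim H^i_{\mathfrak m}(R),$$
and $f$ is *standard* if equality holds. An $\mathfrak m$-primary ideal is *standard* if every system of parameters in its localization is standard. The ring $R$ is *Buchsbaum* if and only if it has finite local cohomology and $\mathfrak mR$ is standard. See [SV, Tr]. We use two results of Trung on rings with finite local cohomology.

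* **(T1)** A standard ideal annihilates $H^i_{\mathfrak m}(R)$ for $i<r$ [Tr, §§2–3].
* **(T2)** If $\mathfrak mR$ has a minimal generating set in which any $r$ elements form a standard system of parameters, then $R$ is Buchsbaum [Tr, Proposition 3.2].

### 1.2. Previous results

Schenzel [Sch] proved that $A$ is Buchsbaum if and only if $s=-1$, and he computed $h'$ in that case.

The main theorem of Miller, Novik and Swartz [MNS] says that, for generic $W$, the ring $R$ has finite local cohomology if and only if $s<m$. They computed $H^i_{\mathfrak m}(R)$ in negative degrees. When $s<m$, however, the modules with $i<r$ lie in degrees $0,\dots,m$. These degrees were treated in [MNS] only for isolated singularities with $m=1$. They also asked [MNS, §4]:

> Do homeomorphic complexes with the same $f$-vector have generic Artinian reductions with the same Hilbert function?

The later results that we know of concern pure complexes with isolated singularities.

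* Novik and Swartz [NS] proved that the generic value of $h'-h$ is invariant under PL homeomorphism. They computed it when the singularities are "homologically isolated", when $\operatorname{depth}A\ge d-1$, and when $d=3$.
* For $m=1$, the ring $R$ is Buchsbaum if and only if the singularities are homologically isolated [MNS, Sa].
* For $m=2$ and connected $\Delta$, Sawaske [Sa] described the lower local cohomology and determined when $\mathfrak m$ annihilates it. He recorded that the generic $h'$ was unknown even for triangulations of the suspension of a manifold.

### 1.3. New results

The first sentence of part (1) below is the theorem of [MNS], with an explicit genericity condition. The rest strengthens it.

**Theorem A.** *Let $W$ be in general position, with $m<d$.*

1. *$R$ has finite local cohomology if and only if $s<m$. In that case $I_\Sigma R$ is a standard ideal, and it contains $\mathfrak m^{s+2}R$. In particular, if $\Sigma$ has at most $m$ vertices and $W$ is generic, then $R$ is Buchsbaum.*
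2. *Let $\Gamma\ni\varnothing$ be any complex with vertices in $[d]$ and $\dim\Gamma\le d-3$. There is a pure $(d-1)$-dimensional $\Delta$ with $\Sigma=\Gamma$ such that, for all $W$ as above, the annihilator of $H^{r-1}_{\mathfrak m}(R)$ in $R$ is exactly $I_\Sigma R$. Hence neither the ideal $I_\Sigma R$ nor the exponent $s+2$ in (1) can be improved in general.*

For $m=0$, the condition $s<m$ means $I_\Sigma=\mathfrak m$, so (1) is Schenzel's theorem.

To state the next results we need a complex. A *coefficient system* on a subcomplex $\Gamma\subseteq\Delta$ is a family of vector spaces or modules $(M_F)_{F\in\Gamma}$, with compatible maps $M_G\to M_F$, $z\mapsto z|_F$, for $F\subseteq G$. Put
$$C^q_\Gamma(M)=\bigoplus_{F\in\Gamma}M_F\otimes\tilde C^{q-1}(\operatorname{lk}F).$$
As a basis of the reduced cochains $\tilde C^{q-1}(\operatorname{lk}F)$ we use the exterior monomials $e_L$ with $L\in\operatorname{lk}F$ and $|L|=q$. The differential is
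$$\partial[F,z,e_L]=\sum_{\{v\}\in\operatorname{lk}(F\cup L)}[F,z,e_v\wedge e_L]-\sum_{v\in F}[F\setminus v,\ z|_{F\setminus v},\ e_v\wedge e_L].\tag{1}$$
The two orders of adjoining distinct vertices to $L$ give opposite signs, so $\partial^2=0$.

A *configuration* on $\Gamma$ is a finite-dimensional vector space $V$ with a functional $p_v$ for each vertex $v$ of $\Gamma$. Put $V_F=\bigcap_{v\in F}\ker p_v$. The spaces $\Lambda^aV_F$ and their inclusions form a coefficient system. We denote its complex by $C_\Gamma(V,a)$. The space $W$ is a configuration, with $p_v$ the coefficient of $x_v$. Write $\Gamma_{\le m}=\{F\in\Gamma:|F|\le m\}$.

**Theorem B.** *Let $\Delta$ be arbitrary and let $W$ be in general position. For all $i,a\ge0$,*
$$H^i_{\mathfrak m}(R)_a\cong H^{i+a}\big(C_{\Delta_{\le m}}(W,a)\big).$$
*For $a\ge0$ and $i=-t<0$, the right side is the Koszul homology $H_t(W;A)_a$. Whenever $i<r$, one may replace $\Delta_{\le m}$ by $\Sigma_{\le m}$.*

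Call a configuration on $\Sigma$ *independent* if $(p_v)_{v\in F}$ is linearly independent for each $F\in\Sigma$. For $s<m\le d$, let $\mu_a(m)$ be the maximum rank of
$$\partial\colon C^{a-1}_\Sigma(V,a)\longrightarrow C^a_\Sigma(V,a)\tag{2}$$
over independent configurations with $\dim V=d$ whose functionals span a space of dimension at most $m$.

**Theorem C.** *Let $\Delta$ be arbitrary and let $W$ be generic of dimension $m<d$. Then $R$ is Buchsbaum if and only if $s<m$ and $\mu_a(m)=\mu_a(d)$ for $1\le a\le d$.*

For isolated singularities these results become topological. Let $Z$ be the finite set of singular points of $X$, and put
$$b_q=\beta_q(X),\qquad c_q=\sum_{v\in Z}\dim H^q(X,X-v).$$
Consider the natural map
$$\varphi^q_a(W)\colon\bigoplus_{v\in Z}H^q(X,X-v)\otimes\Lambda^aW_v\longrightarrow\tilde H^q(X)\otimes\Lambda^aW .$$
Let $\rho_m(q,a)$ be its rank when the $W_v$ are generic hyperplanes of an $m$-dimensional space. This number depends only on the homeomorphism type of $X$.

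**Theorem D.** *Suppose $s\le0$, and let $W$ be in general position with $1\le m\le d$.*

1. *For $0\le i<r$ and $a\ge0$ there is an exact sequence*
$$0\to\operatorname{coker}\varphi^{i+a-1}_a(W)\to H^i_{\mathfrak m}(R)_a\to\ker\varphi^{i+a}_a(W)\to0 .$$
2. *If $m=d$, then*
$$h'_a=h_a+\sum_{q=0}^{a-1}(-1)^{a-1-q}\left[\binom dab_{q-1}+\binom{d-1}ac_q\right]-\operatorname{rank}\varphi^{a-1}_a(W).$$
3. *If $m<d$ and $W$ is generic, then $R$ is Buchsbaum if and only if*
$$\rho_d(a-1,a)=\sum_{j=0}^a\binom{d-m}{j}\rho_m(a-1,a-j)\qquad(1\le a\le d).$$

*In particular, for generic $W$, the following depend only on $m$ and the homeomorphism type of $X$: the Hilbert functions in (1), the vector $h'-h$, and the Buchsbaum property of $R$.*

So the question of [MNS] has a positive answer for isolated singularities, with no PL hypothesis. For larger singular sets the situation is different.

**Theorem E.** *Let $h'$ refer to a generic linear system of parameters.*

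1. *The vector $h'-h$ is the same for all triangulations of $X$ if and only if $s\le0$. If $s\ge1$ and $\Delta$ has $\nu$ singular faces of dimension $s$, then*
$$\sum_a(h'_a-h_a)\ge\frac{\nu}{(s+2)^{d-s-1}} .$$
2. *There are PL-homeomorphic pure $3$-dimensional complexes with the same $f$-vector and different $h'$. There are also such pairs of normal $4$-dimensional pseudomanifolds.*

Both dimensions in (2) are minimal, by Theorem D. Indeed, pure complexes of dimension at most $2$ and normal pseudomanifolds of dimension at most $3$ have $s\le0$.

**Origin of the method.** The resolution in §2 is a cubical form of the description of a face ring as the sections of a sheaf on its face poset [Yu, BBR]. Adiprasito and Yashfe [AY] combine a related resolution with the Koszul complex to prove Schenzel's formula. Exterior-power coefficients are familiar from toric geometry and skeletal rigidity [TWW]. The main point here is that the part of the resolution indexed by $\Sigma$ is a complex of $k[\Sigma]$-modules, and it computes all the lower local cohomology.

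## 2. A resolution, and the proof of Theorem B

The rings $S_F=S/(x_v:v\notin F)$, with their natural surjections, form a coefficient system on $\Delta$. For a subcomplex $\Gamma$ let $P_\Gamma$ be the resulting complex (1), and let $P=P_\Delta$. Then $P_\Gamma$ is a subcomplex of $P$, and **$I_\Gamma$ annihilates $P_\Gamma$**.

**Lemma 1.** *The natural map $A\to P^0=\bigoplus_FS_F$ is a quasi-isomorphism $A\to P$.*

*Proof.* The map is injective, and by (1) its image consists of cocycles. Fix a multidegree in $\mathbb N^n$ with support $U$. In this degree $P$ has a basis of pairs $(F,L)$ with $U\subseteq F$ and $L\in\operatorname{lk}F$.

Filter by $|F\cup L|$. The associated graded complex has one summand for each face $G=F\cup L$ containing $U$. That summand is the exterior algebra on $G\setminus U$, with differential multiplication by $-\sum_{v\in G\setminus U}e_v$. It is acyclic unless $G=U$. So the cohomology in this multidegree is $k$, in degree $0$, if $U\in\Delta$, and is zero otherwise. ∎

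Let $W$ be in general position. Let $K=\Lambda W\otimes S$ be its Koszul complex, with $\Lambda^tW$ in cohomological degree $-t$ and internal degree $t$. There are two cases for a face $F$.

* If $|F|\le m$, a complement of $W_F$ in $W$ maps isomorphically onto $(S_F)_1$. So the inclusion $\Lambda W_F\to K\otimes S_F$ is a quasi-isomorphism, where the source has zero differential.
* If $|F|>m$, then $K\otimes S_F$ resolves a polynomial ring in $|F|-m$ variables.

Let $\check C$ be the Čech complex on $x_1,\dots,x_n$. For a bounded complex $M$ of $S$-modules put
$$T(M)=\check C\otimes_SK\otimes_SM,\qquad\mathcal H^i=H^i(T(A)).$$
The functor $T$ is exact and preserves quasi-isomorphisms, so $\mathcal H^i=H^i(T(P))$. Recall that $\check C\otimes Y\to Y$ is a quasi-isomorphism whenever $Y$ is bounded and has cohomology of finite length.

**Lemma 2.** *For $i\ge0$ we have $\mathcal H^i\cong H^i_{\mathfrak m}(R)$. For $t\ge1$ we have $\mathcal H^{-t}\cong H_t(W;A)$, and this module has finite length.*

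*Proof.* The module $A$ has a finite filtration whose quotients are the modules $S_F(-|F|)$, $F\in\Delta$. By the two cases above, $H_t(W;A)$ has finite length for $t\ge1$.

Let $Y$ be the kernel of $K\otimes A\to R$. Its cohomology is $H_t(W;A)$ in degree $-t<0$ and is zero in nonnegative degrees. The same therefore holds for $\check C\otimes Y$. Now use the long exact sequence of
$$0\to\check C\otimes Y\to T(A)\to\check C\otimes R\to0.\qquad∎$$

Filter $T(P)$ by $|F|$. The associated graded complex is the direct sum of the complexes $T(S_F)\otimes\tilde C^{\bullet-1}(\operatorname{lk}F)$. By the two cases above and the Künneth formula, the $i$-th cohomology of the summand for $F$ has the following dimension in internal degree $a$:
$$\begin{cases}
\dbinom{m-|F|}{a}\,\beta_{i+a-1}(\operatorname{lk}F)&\text{if }|F|\le m\text{ and }a\ge0,\\[2mm]
\dbinom{-a-1}{|F|-m-1}\,\beta_{i+m-|F|-1}(\operatorname{lk}F)&\text{if }|F|>m\text{ and }a<0,\\[2mm]
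0&\text{otherwise.}
\end{cases}\tag{3}$$

**Proposition 3.** *The complex $T(P/P_\Sigma)$ has no cohomology in degrees below $r$. Hence $\mathcal H^i\cong H^i(T(P_\Sigma))$ for all $i<r$.*

*Proof.* It suffices to show that (3) vanishes when $F$ is nonsingular and $i<r$. In the first case we may assume $a\le m-|F|$. Then in both cases the index of the Betti number is at most $i+m-|F|-1$, which is less than $d-1-|F|$. ∎

**Proof of Theorem B.** Let $\Gamma$ be $\Delta$ or $\Sigma$, and let $a\ge0$. By (3), the inclusion $T(P_{\Gamma_{\le m}})_a\to T(P_\Gamma)_a$ is a quasi-isomorphism. For $|F|\le m$ we have quasi-isomorphisms
$$T(S_F)\longrightarrow K\otimes S_F\longleftarrow\Lambda W_F ,$$
and they commute with the maps of the coefficient systems. All complexes involved are bounded. So $T(P_{\Gamma_{\le m}})_a$ is quasi-isomorphic to $C_{\Gamma_{\le m}}(W,a)$, with its $q$-th term placed in degree $q-a$. The theorem now follows from Lemmas 1 and 2 and Proposition 3. ∎

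## 3. Proof of Theorem A(1)

**Finite local cohomology.** Suppose $s<m$. Every face of $\Sigma$ has at most $m$ vertices. By (3) and Proposition 3, each $\mathcal H^i$ with $i<r$ is finite-dimensional and lies in degrees $0,\dots,m$.

Suppose instead that $s\ge m$. Apply (3) to $P_{\Sigma_{\le s}}$ and to the quotient $P_\Sigma/P_{\Sigma_{\le s}}$. The quotient is a direct sum over the faces of $\Sigma$ of size $s+1$. For $i<r$ and $a<0$ we obtain
$$\dim\mathcal H^i_a=\binom{-a-1}{s-m}\sum_{F\in\Sigma,\ |F|=s+1}\beta_{i+m-s-2}(\operatorname{lk}F)+O(|a|^{s-m-1}),\tag{4}$$
and the error term is zero if $s=m$.

Some face $F\in\Sigma$ of size $s+1$ has $\beta_j(\operatorname{lk}F)\ne0$ with $-1\le j<d-s-2$. Take $i=j+s+2-m$. Then $1\le i<r$, and (4) shows that $H^i_{\mathfrak m}(R)$ is infinite-dimensional.

**The ideal contains $\mathfrak m^{s+2}$.** From now on assume $s<m$. The module $k[\Sigma]$ has a filtration with quotients $S_F(-|F|)$, $F\in\Sigma$, and $S_F/WS_F=k$ for each of these faces. So $k[\Sigma]/Wk[\Sigma]$ vanishes in degrees above $s+1$. That is, $\mathfrak m^{s+2}\subseteq I_\Sigma+WS$.

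If $\Sigma$ has at most $m$ vertices and $W$ is generic, then $s<m$ and $I_\Sigma+WS=\mathfrak m$. So it remains only to prove that $I_\Sigma R$ is standard.

**The ideal is standard.** Let $f=(f_1,\dots,f_r)$ be any system of parameters of $R_{\mathfrak m}$. After multiplying by units, we may lift the $f_j$ to $S$. Write $\chi$ for the Euler characteristic of Koszul homology. Since $r\ge1$, the function $\chi(f;-)$ vanishes on modules of finite length. Lemma 2 and Serre's formula [BH, §4.7] give
$$\chi(W,f;A_{\mathfrak m})=\sum_t(-1)^t\chi\big(f;H_t(W;A)_{\mathfrak m}\big)=\chi(f;R_{\mathfrak m})=e(f;R_{\mathfrak m}).$$
Therefore
$$\delta(f;R)=\sum_{t\ge1}(-1)^{t-1}\dim H_t(W,f;A_{\mathfrak m}).\tag{5}$$

Let $K(f)$ be the Koszul complex of $f$, in degrees $-r,\dots,0$, and let $Y=K(f)\otimes K\otimes A$. The cohomology of $\check C\otimes Y$ is $\mathfrak m$-torsion, so it is unchanged by localization at $\mathfrak m$. The cohomology of $Y_{\mathfrak m}$ has finite length. With Lemma 1, this gives
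$$H_t(W,f;A_{\mathfrak m})\cong H^{-t}\big(K(f)\otimes T(P)\big).$$
Tensoring with $K(f)$ amounts to taking $r$ successive mapping cones. So, by Proposition 3, $K(f)\otimes T(P/P_\Sigma)$ has no cohomology in negative degrees. For $t\ge1$ we may therefore replace $P$ by $P_\Sigma$.

Now suppose that $f$ lies in $I_\Sigma R_{\mathfrak m}$, and choose the lifts in $I_\Sigma$. They act as zero on the complex $T(P_\Sigma)$. Hence $K(f)\otimes T(P_\Sigma)$ is a direct sum of shifts of $T(P_\Sigma)$, and
$$\dim H_t(W,f;A_{\mathfrak m})=\sum_{j=0}^r\binom rj\dim\mathcal H^{j-t}\qquad(t\ge1).$$
Here Proposition 3 applies because $j-t<r$.

Pascal's rule gives $\sum_{t\ge1}(-1)^{t-1}\binom r{i+t}=\binom{r-1}i$ for every integer $i$, where the right side is zero for $i<0$. Consequently
$$\sum_{t\ge1}(-1)^{t-1}\sum_{j=0}^r\binom rj\dim\mathcal H^{j-t}=I(R).\tag{6}$$
By (5), $\delta(f;R)=I(R)$. ∎

**Remark.** Let $\Delta$ be the suspension of a Buchsbaum complex $\Gamma$ that is not Cohen–Macaulay, and let $m=2$. Theorem A says that the generic quotient $R$ is Buchsbaum. The arXiv version of [Sa, §4.1] asserts the opposite, so we give an independent check.

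Here $A=k[\Gamma][y,z]/(yz)$, and $W$ has a basis $y-\ell_1,\ z-\ell_2$ with $\ell_1,\ell_2\in k[\Gamma]_1$ generic. Thus $R=k[\Gamma]/(\ell_1\ell_2)$. This is a Buchsbaum ring modulo a parameter, so it is Buchsbaum.

The argument in [Sa] relies on the vanishing of $\operatorname{Ext}_S^\bullet(k,A)$ in degrees below $-1$. By Hochster's formula, however, deleting both suspension points contributes $\tilde H^\bullet(\Gamma)$ in degree $-2$. We use no result of [Sa].

## 4. Proof of Theorem C

By Theorem A we may assume $s<m$. For an independent configuration $V$ on $\Sigma$ with $\dim V=d$, put
$$\varepsilon_a(V)=\sum_{t\ge1}(-1)^{t-1}\dim H^{a-t}\big(C_\Sigma(V,a)\big).$$
Write $\partial_a(V)$ for the map (2). The ranks of the earlier differentials cancel in pairs, so
$$\varepsilon_a(V)=\sum_{t\ge1}(-1)^{t-1}\dim C^{a-t}_\Sigma(V,a)-\operatorname{rank}\partial_a(V).\tag{7}$$
The terms of the complex form vector bundles over the space of independent configurations, and $\partial$ is a bundle map. So the sum in (7) does not depend on $V$, and the rank is lower semicontinuous. We evaluate $\varepsilon_a$ on two configurations.

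*First,* let $W'\subseteq S_1$ be $d$-dimensional and in general position. We have $\sum_{t\ge0}(-1)^t\dim H_t(W';A)_a=h_a$. So Theorem B gives
$$\varepsilon_a(W')=\sum_{t\ge1}(-1)^{t-1}\dim H_t(W';A)_a=h'_a-h_a .\tag{8}$$
If $W'$ is spanned by $W$ and linear forms $y=(y_1,\dots,y_r)$, then (5) gives
$$\sum_a\varepsilon_a(W')=\delta(y;R).\tag{9}$$

*Second,* let $V=W\oplus k^r$, with every $p_v$ extended by zero on $k^r$. Then $V_F=W_F\oplus k^r$, so
$$C_\Sigma(V,a)=\bigoplus_jC_\Sigma(W,a-j)\otimes\Lambda^jk^r .$$
By Theorem B, for $t\ge1$,
$$\dim H^{a-t}\big(C_\Sigma(V,a)\big)=\sum_j\binom rj\dim\mathcal H^{j-t}_{a-j}.$$
Here we use that $\mathcal H^i$ vanishes in negative degrees for $i<r$. Summing over $a$ and applying (6) gives
$$\sum_a\varepsilon_a(W\oplus k^r)=I(R).\tag{10}$$

For generic $W$, the map $\partial_a(W\oplus k^r)$ has rank $\mu_a(m)$. Let $\mathcal U\subseteq(S_1)^d$ be the nonempty open set of bases of subspaces $W'$ that are in general position and satisfy $\operatorname{rank}\partial_a(W')=\mu_a(d)$ for all $a$. Since $W$ is generic, the tuples $y\in(S_1)^r$ that complete a basis of $W$ to a point of $\mathcal U$ form a nonempty open set $\mathcal U_W$. For $y\in\mathcal U_W$, equations (7), (9) and (10) give
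$$I(R)-\delta(y;R)=\sum_{a=1}^d\big(\mu_a(d)-\mu_a(m)\big).\tag{11}$$
Each summand on the right is nonnegative by definition. If $R$ is Buchsbaum, the left side is zero, so every summand is zero.

Conversely, suppose every summand is zero. Then every $y\in\mathcal U_W$ is standard. Choose linear forms whose images are a basis of $R_1$ and any $r$ of which lie in $\mathcal U_W$. This is possible because these are finitely many nonempty open conditions. By (T2), $R$ is Buchsbaum. ∎

## 5. Proof of Theorem D

Here $\Sigma$ consists of $\varnothing$ and the vertices in $Z$. For any configuration $V$ there is an exact sequence of complexes
$$0\to\Lambda^aV\otimes\tilde C^{\bullet-1}(\Delta)\to C_\Sigma(V,a)\to\bigoplus_{v\in Z}\Lambda^aV_v\otimes\tilde C^{\bullet-1}(\operatorname{lk}v)\to0 .$$
The map $e_L\mapsto e_v\wedge e_L$ identifies $\tilde C^{q-1}(\operatorname{lk}v)$ with the $q$-cochains of $\Delta$ supported on faces containing $v$. These cochains compute $H^q(X,X-v)$. By (1), the connecting homomorphism is therefore $\varphi^q_a(V)$, up to sign. We obtain exact sequences
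$$0\to\operatorname{coker}\varphi^{q-1}_a(V)\to H^q(C_\Sigma(V,a))\to\ker\varphi^q_a(V)\to0 .$$
Together with Theorem B, this proves part (1).

If $V$ is independent of dimension $d$, the alternating sum of dimensions over $q<a$ is
$$\varepsilon_a(V)=\sum_{q=0}^{a-1}(-1)^{a-1-q}\left[\binom dab_{q-1}+\binom{d-1}ac_q\right]-\operatorname{rank}\varphi^{a-1}_a(V).$$
With (8), this proves part (2).

Comparison with (7) shows that $\operatorname{rank}\partial_a(V)-\operatorname{rank}\varphi^{a-1}_a(V)$ does not depend on $V$. Moreover,
$$\operatorname{rank}\varphi^{a-1}_a(W\oplus k^r)=\sum_j\binom rj\operatorname{rank}\varphi^{a-1}_{a-j}(W).$$
So part (3) follows from Theorem C.

Finally, a homeomorphism preserves $Z$ and the maps $H^q(X,X-v)\to\tilde H^q(X)$. It therefore preserves $b_q$, $c_q$ and $\rho_m(q,a)$. ∎

**Example.** Let $\Delta$ be any triangulation of the suspension of a Buchsbaum complex that is not Cohen–Macaulay. There are two singular points. For each of them $H^q(X,X-v)\to\tilde H^q(X)$ is an isomorphism. Hence
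$$\rho_d(q,a)=\left[2\binom{d-1}a-\binom{d-2}a\right]b_q .$$
The generic Artinian reduction therefore has
$$h'_a=h_a+\binom{d-2}ab_{a-1}+\left[\binom da-2\binom{d-1}a\right]\sum_{q=0}^{a-2}(-1)^{a-q}b_q .$$
This settles the case singled out in [Sa].

## 6. Proof of Theorem A(2)

Write $M^\vee$ for the graded $k$-dual of a module $M$.

**Lemma 4.** *Suppose that $H^i_{\mathfrak m}(A)=0$ for $i<d-1$ and that $H^{d-1}_{\mathfrak m}(A)\cong M^\vee$. Then $\mathcal H^i=0$ for $i<r-1$, and*
$$\mathcal H^{r-1}\cong(M/WM)^\vee(-m).$$

*Proof.* Use the spectral sequence $H_t(W;H^j_{\mathfrak m}(A))\Rightarrow\mathcal H^{j-t}$. Its terms vanish unless $0\le t\le m$ and $j\in\{d-1,d\}$. The only term of total degree at most $r-1$ is the corner term $H_m(W;M^\vee)$, and no nonzero differential enters or leaves it. This term equals $(0:_{M^\vee}W)(-m)=(M/WM)^\vee(-m)$. ∎

Consider the boundary of the cross-polytope on the vertices $1,\dots,d,1',\dots,d'$. Its facets are
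$$\sigma_U=U\cup\{j':j\in[d]\setminus U\},\qquad U\subseteq[d].$$
Its face ring $B=k[x_j,x_{j'}]/(x_jx_{j'}:j\in[d])$ is Gorenstein, with multigraded canonical module $B$. Define three subcomplexes:

* $D_1$ is generated by the $\sigma_U$ with $U\in\Gamma$. This is the Bier ball construction; compare [Mu].
* $D_2$ is the simplex $\sigma_{[d]}$.
* $\Delta$ is generated by all the remaining facets.

Order the facets $\sigma_U$ of $D_1$ by increasing $|U|$. This is a shelling, since the new faces of $\sigma_U$ are exactly those containing $U$. So $k[D_1]$ and $k[D_2]$ are maximal Cohen–Macaulay $B$-modules. Also $D_1\cap D_2=\Gamma$.

Let $J_i=\operatorname{Hom}_B(k[D_i],B)\subseteq B$. This ideal is spanned by the monomials whose support lies only in facets of $D_i$. By Gorenstein duality [BH, §3.3], $J_i$ is maximal Cohen–Macaulay, and the dual of the inclusion $J_i\subseteq B$ is the surjection $B\to k[D_i]$.

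For a face $G$ of the cross-polytope, the sets $U$ with $G\subseteq\sigma_U$ form an interval of the Boolean lattice. The complex $\Gamma$ has no face of size $d-1$. So an interval contained in $\Gamma\cup\{[d]\}$ either lies in $\Gamma$ or equals $\{[d]\}$. It follows that
$$0\to J_1\oplus J_2\to B\to A\to0$$
is exact. Applying $\operatorname{Hom}_B(-,B)$ gives $\operatorname{Ext}^j_B(A,B)=0$ for $j\ge2$, and
$$\operatorname{Ext}^1_B(A,B)\cong\operatorname{coker}\big(B\to k[D_1]\oplus k[D_2]\big)\cong k[\Gamma].$$
By local duality, $H^i_{\mathfrak m}(A)=0$ for $i<d-1$, and $H^{d-1}_{\mathfrak m}(A)\cong k[\Gamma]^\vee$ as multigraded modules.

Hochster's formula [BH, §5.3] states that $H^i_{\mathfrak m}(A)_{-F}\cong\tilde H^{i-|F|-1}(\operatorname{lk}F)$. So the singular faces of $\Delta$ are exactly the faces of $\Gamma$, and $\Sigma=\Gamma$. By Lemma 4, the annihilator of $H^{r-1}_{\mathfrak m}(R)$ in $S$ is $I_\Sigma+WS$.

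When $s<m$, it follows from (T1) that $I_\Sigma R$ is the largest standard ideal of $R$. Finally, let $\Gamma$ be the full $s$-skeleton on $[d]$. Since $m<d$, the ring $k[\Gamma]/Wk[\Gamma]$ is nonzero in degree $s+1$. So $\mathfrak m^{s+1}$ does not even annihilate $H^{r-1}_{\mathfrak m}(R)$. ∎

## 7. Proof of Theorem E

### Part (1)

The case $s\le0$ is Theorem D, so suppose $s\ge1$. Faces of dimension $d-1$ are nonsingular, so $c:=d-s-1\ge1$. Let $\theta_1,\dots,\theta_d$ be generic linear forms, and put
$$R'=A/(\theta_1,\dots,\theta_{s+1}).$$
Write $\mathcal H^i\langle m\rangle$ for $\mathcal H^i$ formed with $W=\operatorname{span}(\theta_1,\dots,\theta_m)$.

For $0\le q<c$ put
$$N_q=\sum_{F\in\Sigma,\ |F|=s+1}\beta_{q-1}(\operatorname{lk}F).$$
Every singular $s$-face contributes to some $N_q$, so $\sum_qN_q\ge\nu$.

Fix $q$, and let $M=\mathcal H^{q+1}\langle s\rangle$ and $\theta=\theta_{s+1}$. By (4) with $m=s$, we have $\dim M_{-1}=N_q$. Every element of $M$ is killed by a power of $\theta$. Filter $M_{-1}$ by the kernels of these powers. Multiplication by $\theta^{j-1}$ embeds the $j$-th quotient in $(0:_M\theta)_{j-2}$. Hence $\dim(0:_M\theta)\ge N_q$.

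The long exact sequence of the mapping cone of $\theta$ shows that $H^q_{\mathfrak m}(R')=\mathcal H^q\langle s+1\rangle$ surjects onto $(0:_M\theta)(-1)$. Therefore
$$I(R')\ge\sum_qN_q\ge\nu .$$

Let $y=(\theta_{s+2},\dots,\theta_d)$, and let $f$ consist of the $(s+2)$-nd powers of these forms. By Theorem A, $f$ is standard for $R'$. Passing from $y$ to $f$ multiplies the multiplicity by $(s+2)^c$, and it multiplies the colength by at most $(s+2)^c$. Using (8) and (9), we get
$$\nu\le I(R')=\delta(f;R')\le(s+2)^c\,\delta(y;R')=(s+2)^c\sum_a(h'_a-h_a).$$

Barycentric subdivision preserves $s$ and $d$, and it splits each singular $s$-face into $(s+1)!\ge2$ singular $s$-faces. So $h'-h$ is unbounded on the triangulations of $X$. ∎

### Part (2)

We treat two cases together.

* For $d=4$, let $Q$ be two disjoint edges, and put $\beta=1$.
* For $d=5$, let $Q$ be the $7$-vertex torus, and put $\beta=2$.

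By Hochster's formula, $H^i_{\mathfrak m}(k[Q])=0$ for $i<d-3$, and $H^{d-3}_{\mathfrak m}(k[Q])=k^\beta$, concentrated in degree $0$.

Let $O_p$ be the cycle with $p\ge3$ vertices. Its face ring is Gorenstein, with $H^2_{\mathfrak m}(k[O_p])\cong k[O_p]^\vee$. The join $E_p=O_p*Q$ is pure of dimension $d-1$, and $k[E_p]=k[O_p]\otimes_kk[Q]$. By the Künneth formula for Čech complexes, $k[E_p]$ satisfies the hypothesis of Lemma 4 with $M=k[O_p]^\beta$.

Let $W$ be generic of dimension $d$. Lemmas 2 and 4 give $H_t(W;k[E_p])=0$ for $t\ge2$, and
$$\dim H_1(W;k[E_p])_{d-1}=\beta\dim\big(k[O_p]/Wk[O_p]\big)_1=\beta\max(p-d,0).$$

Let $Y_{p,q}$ be obtained by gluing disjoint copies of $E_p$ and $E_q$ along one facet $\sigma$. There is an exact sequence
$$0\to k[Y_{p,q}]\to k[E_p]\oplus k[E_q]\to S_\sigma\to0 .$$
Since $H_t(W;S_\sigma)=0$ for $t\ge1$, the higher Koszul homology of $k[Y_{p,q}]$ is the direct sum of that of the two pieces. By (8),
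$$h'_{d-1}(Y_{p,q})-h_{d-1}(Y_{p,q})=\beta\big(\max(p-d,0)+\max(q-d,0)\big).\tag{12}$$

Start from $Y_{d-1,d-1}$. Consider an edge of one of the two cycles that is not contained in $\sigma$. Its link is $Q$, and its stellar subdivision lengthens that cycle by one. The change in the $f$-vector is the same for either cycle.

Subdividing once on each side gives $Y_{d,d}$. Subdividing twice on one side gives $Y_{d-1,d+1}$. These two complexes are PL-homeomorphic and have the same $f$-vector. By (12),
$$h'_{d-1}(Y_{d-1,d+1})=h'_{d-1}(Y_{d,d})+\beta .$$
For $d=4$ this is the required pure $3$-dimensional pair.

For $d=5$, delete the facet $\sigma$ from both complexes, keeping its boundary. The results are connected sums of normal pseudomanifolds, so they are normal $4$-dimensional pseudomanifolds. They are still subdivisions of one complex, and they still have the same $f$-vector. The deletion changes the face ring only in degrees at least $5$, so it does not change $h'_4$. ∎

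Explicitly, the torus has $h$-vector $(1,4,10,-1)$, so $h_4(E_p)=12-p$. Both pseudomanifolds have $19$ vertices and $h_4=14$. Their generic Artinian reductions have $h'_4=14$ and $h'_4=16$.

The same joins show that the Buchsbaum property of $R$ is no longer a topological invariant when $s=1$. For $\Delta=E_p$ we have $\Sigma=O_p$. Let $W$ be generic with $m<d$. Theorem A(1), Lemma 4 and (T1) show that $R$ is Buchsbaum if and only if $p\le m$, although the complexes $E_p$ are all PL-homeomorphic.
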